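# Regulating a Monopolist with Unknown Fixed and Marginal Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regulated firm can exaggerate both its fixed cost and its marginal cost. Should the regulator screen the fixed cost by sometimes refusing to let the firm operate? Baron and Myerson (1982) left this two-parameter problem unsolved. We solve it for every downward-sloping demand curve when the costs are independent and have log-concave distribution functions. The unique optimal allocation is deterministic, and price depends on marginal cost alone. The result allows bunching and extends to positive linear dependence. Neither log-concavity condition can be weakened.

## 1. Introduction

A firm that applies to run a utility privately knows what the plant will cost to build and what each unit will cost to produce. The regulator commits to a price, a subsidy, and a probability of operation for each cost report. Lower output discourages the firm from overstating marginal cost. Only the risk of being shut down discourages it from overstating fixed cost. How should the regulator combine these instruments?

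Baron and Myerson (1982) solve this problem when one parameter determines both costs. They pose the two-parameter problem without solving it, and they show by example that its solution can require randomization.

Our main result solves that problem for independent costs with log-concave distribution functions (Theorem 1). The regulator announces a payment for each output level and lets the firm choose an output or exit. Every other feasible allocation, random or not, is strictly worse. The price lies between marginal cost and the price that would be optimal if the fixed cost were known. For smooth distributions, the policy is the unique solution of a one-dimensional ironing condition.

The difficulty is bunching. When an interval of marginal costs shares one output, some operating firms have negative virtual surplus, and the regulator would like to ration them. Rationing bends the firm's profit function, which incentive compatibility requires to be convex. We put a nonnegative price on curvature along each line parallel to the shutdown frontier. These prices can be chosen to vary monotonically from line to line (Lemma 2), which rules out a gain from any lottery.

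Our second result shows that both assumptions are sharp (Theorem 2). If either cost has a smooth distribution that is not log-concave, there is an environment with linear demand and a log-concave distribution of the other cost in which randomization is strictly better. In particular, an increasing virtual marginal cost is not enough.

**Related literature.** Rochet (2009) studies the two-parameter regulation problem and confirms that optimal policies can be random. Rochet and Choné (1998) give general optimality conditions for multidimensional screening. Armstrong (1996) obtains explicit solutions under homogeneity by integrating along rays, and we use his method in our example.

The closest work is Rochet and Stole (2002), whose model of nonlinear pricing with a private outside option is equivalent to ours. They optimize over deterministic tariffs. The first-order conditions in Section 3 are theirs, adapted to regulation, and they obtain the bounds on distortions in their leading specification. To our knowledge, optimality among all mechanisms under log-concavity alone is new, as is the converse.

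Strausz (2006) shows with one-dimensional types that randomization is useless if the best deterministic contract has no bunching. McAfee and McMillan (1988), Pavlov (2011), and Chen and Gui (2025) restrict the use of lotteries in multidimensional problems with linear objectives. They impose a sign condition on the density that log-concavity does not imply.

Our proof is a dual verification, as in Daskalakis, Deckelbaum, and Tzamos (2017). Cowgill (2026) certifies approval cutoffs against lotteries with a nonnegative potential that prices curvature, and gives a convexity test for lotteries over cutoffs. We use potentials of that kind in Section 4 and a two-cutoff lottery in Section 6.

Section 2 sets out the model. Section 3 describes the best deterministic policy, and Section 4 constructs the curvature prices. Sections 5 and 6 give the main theorem and its converse. Proofs are in the appendix.

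## 2. Setup

An operating firm produces $q\in[\underline q,\bar q]$, where $0\le\underline q<\bar q$, at cost $cq+k$. Consumers value this output at $V(q)$, which is continuously differentiable and strictly concave. Shutdown yields no value and no cost. Let

$$S(z)=\max_q\{V(q)-zq\},\qquad \Delta(q,z)=S(z)-V(q)+zq\ge0.$$

The maximizer $D(z)$ is demand at price $z$. It is continuous and nonincreasing, and $S'=-D$.

The firm privately knows $(c,k)$. The costs are independent, with distribution functions $F,G$ and densities $f,g$. The support of $F$ is $[c_0,c_1]$. The support of $G$ is an interval, and $\mathbb E|k|<\infty$. Write

$$\Psi=F/f,\qquad \zeta=g/G,\qquad \Gamma(x)=\int_{-\infty}^xG(k)\,dk.$$

**Assumption 1 (Log-concavity).** $F$ and $G$ are log-concave. Equivalently, $\Psi$ is nondecreasing and $\zeta$ is nonincreasing.

Log-concave densities satisfy this assumption, as do nonincreasing densities.

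### 2.1 The Regulator's Problem

A *policy* assigns to each report an operating probability $a$, an output $q$ conditional on operating, and expected receipts $t$ from sales and subsidies. We omit lotteries over output conditional on operating. Replacing one by its mean preserves incentives and strictly raises consumer value.

Truthful profit $U=t-a(cq+k)$ must be nonnegative and at least the profit from every joint misreport. The regulator puts weight $1-\lambda$ on profit, with $\lambda\in(0,1]$, and maximizes

$$W(U)=\mathbb E\big[a\,(V(q)-cq-k)-\lambda U\big].\tag{1}$$

Extend $U$ to $\mathbb R^2$ as the supremum of zero and the affine payoffs of all reports. It is nonnegative and convex, with $-\nabla U=(aq,a)$ almost everywhere. Conversely, every nonnegative convex function with gradients of this form defines a policy.

A *schedule* is a convex function $u$ on $[c_0,c_1]$ with $q=-u'\in[\underline q,\bar q]$. It defines the policy

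$$U^u(c,k)=(u(c)-k)_+,\qquad a^u=\mathbf 1\{k\le u(c)\}.$$

Thus $u$ is the shutdown frontier. In a deterministic policy, all shutdown reports receive the same payment, and subtracting it from every payment weakly raises welfare. Apart from universal shutdown, schedules are therefore the only deterministic policies we need to consider.

### 2.2 Running Example

Let $V(q)=q-q^2/2$ on $[0,1]$, let $\lambda=1$, and let both costs be uniform on $[0,1]$. Integration by parts gives $\mathbb E U\ge\mathbb E[acq]$ and $\mathbb EU\ge\mathbb E[ak]$, with equality when $U$ vanishes on the edges $c=1$ and $k=1$. Averaging,

$$W(U)\le\mathbb E\big[a\,(V(q)-\tfrac32cq-\tfrac32k)\big].$$

The schedule $u(c)=\frac13(1-\frac32c)_+^2$ maximizes this integrand and attains equality. The optimal price is $3c/2$, compared with $2c$ when the fixed cost is known.

This calculation depends on the homogeneity of the distributions and on exclusion along both edges. The general argument uses neither.

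## 3. The Best Deterministic Policy

We first work with smooth distributions. Theorem 1 removes this restriction.

**Assumption 2 (Smoothness).** Assumption 1 holds, $f$ is positive and $C^1$ on $[c_0,c_1]$, $\Psi'>0$, and $g$ is positive and $C^1$ on $\mathbb R$.

For a schedule $u$, let $\pi=V(q)-cq-u$ be consumers' net gain from an operating firm. Let $M=fG(u)$ be the density of operating firms. Then

$$W(U^u)=\int f\,\big[\pi G(u)+(1-\lambda)\Gamma(u)\big]\,dc.\tag{2}$$

Define

$$N(c)=\int_{c_0}^cM\,[\lambda-\pi\zeta(u)]\,ds,\qquad \rho=N/M.\tag{3}$$

Here $N(c)$ is the marginal cost of paying more to all firms with marginal cost below $c$, net of the gain from additional entry.

Let $z$ be the ironing of $c+\rho(c)$ with weight $M$ (Myerson 1981). That is, $z$ is the slope of the greatest convex minorant of $\int_{c_0}^c(s+\rho)M\,ds$, viewed as a function of $\int_{c_0}^cM\,ds$. It is continuous and nondecreasing. The function

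$$h(c)=\int_{c_0}^cM\,(s+\rho-z)\,ds\tag{4}$$

is nonnegative and vanishes at both endpoints. A *pool* is the closure of a component of $\{h>0\}$. The function $z$ is constant on each pool and equals $c+\rho$ at every interior zero of $h$. Also $z(c_1)\ge c_1+\rho(c_1)$.

**Definition 1 (Stationary schedule).** A schedule is *stationary* if $N(c_1)=0$ and $q=D(z)$.

**Proposition 1 (Existence).** *Under Assumption 2, a best schedule exists and is stationary.*

For a stationary schedule, define the markup and the virtual surplus at the frontier by

$$r=z-c,\qquad y=S(z)-u=\pi-qr.$$

**Proposition 2 (Markup and entry bounds).** *Under Assumption 2, every stationary schedule has a Lipschitz $z$ and satisfies*

$$0\le r\le\lambda\Psi,\qquad y\ge0,\qquad rf'<\lambda f.\tag{5}$$

The last inequality limits how fast the density can grow within a pool. We use it next to price curvature.

## 4. The Cost of Rationing

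Maintain Assumption 2 and fix a stationary schedule $u$. Index firms by $c$ and their distance $v=u(c)-k$ from the frontier, so that those with $v>0$ operate. Write $G_v(c)=G(u(c)-v)$ and $\zeta_v(c)=\zeta(u(c)-v)$. Define measures on $[c_0,c_1]$ by

$$\nu=[\lambda f-(fr)']\,dc+f(c_1)r(c_1)\,\delta_{c_1},\qquad \mu_v=G_v\,\big(fy\,\zeta_v\,dc-\nu\big).\tag{6}$$

For a competing policy $U$, put

$$X(c,v)=U(c,u(c)-v)-v_+.$$

Because $0\le a\le1$, the function $X(c,\cdot)$ is nonincreasing for $v\ge0$. It is nonnegative and nondecreasing for $v\le0$.

Second derivatives of $h$ and of the potentials below are distributions on $\mathbb R$, with $h$ extended by zero.

**Lemma 1 (Welfare decomposition).** *For every policy,*

$$W(U^u)-W(U)=\mathbb E\big[\,|u-k|\,|a-a^u|+a\Delta(q,z)\big]-\Lambda(U),\tag{7}$$

*where $(a,q)$ is the allocation of $U$ and*

$$\Lambda(U)=\iint\partial_vX(c,v)\,\mu_v(dc)\,dv-\int X(c,-\infty)\,\nu(dc).\tag{8}$$

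*Moreover, $\nu\ge0$ and $\mu_0=-h''$. Outside the pools, $\mu_v\ge0$ for $v\ge0$ and $\mu_v\le0$ for $v\le0$.*

Optimality follows if $\Lambda\le0$. Outside the pools, the signs in Lemma 1 give this at once. Inside a pool, $\mu_0$ changes sign, so we must use convexity of $U$.

Fix a pool $I=[c_-,c_+]$ and restrict $\mu_v$ to it. A *potential* is a nonnegative Lipschitz function $H$ on $\mathbb R$ that vanishes outside $I$ and whose second derivative is a finite signed measure. It prices the curvature of a convex function $\varphi$ through

$$\int\varphi\,dH''=\int H\,d\varphi''\ge0.$$

**Lemma 2 (Monotone curvature prices).** *Let $H$ be a potential.*

*(a) If $H''+\mu_v\ge0$ and $w>v$, some potential $\hat H\le H$ satisfies $\hat H''+\mu_w\ge0$.*

*(b) If $H''+\mu_v\le0$ and $w<v$, some potential $\hat H\ge H$ satisfies $\hat H''+\mu_w\le0$.*

Moving from $v$ to $w$ reweights the pool by $G_w/G_v$. Log-concavity of $G$ makes this weight monotone in $c$, so it is a combination of truncations of the pool. For each truncation, we replace $H$ by its minimum with a barrier that starts at the truncation point. Log-concavity of $F$, through (5), keeps the barrier nonnegative.

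## 5. When Is a Schedule Globally Optimal?

**Theorem 1 (Optimal two-parameter regulation).** *Suppose Assumption 1 holds. There are a nondecreasing function $z$ on $[c_0,c_1)$ and a schedule $u$ with output $D(z)$ such that, almost everywhere,*

$$c\le z(c)\le c+\lambda\frac{F(c)}{f(c)},\qquad u(c)\le S(z(c)).\tag{9}$$

*Every policy $U$, with allocation $(a,q)$, satisfies*

$$W(U^u)-W(U)\ge\mathbb E\big[\,|u(c)-k|\,|a-a^u|+a\,\Delta(q,z(c))\big].\tag{10}$$

*Hence $U^u$ is optimal, and its allocation is the only optimal one up to null sets. Under Assumption 2, $u$ is the unique stationary schedule.*

When output is interior, $z(c)$ is the regulated price. Its upper bound in (9) is the Baron–Myerson price. The last inequality in (9) says that a firm operates only if consumer surplus at that price covers its fixed cost.

The proof starts from the potential $h$ at the frontier and applies Lemma 2 in both directions. The resulting potentials decrease with $v$. Summation by parts then bounds $\Lambda$ by integrals of nonpositive prices against nonnegative curvature.

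**Corollary 1 (Positively dependent costs).** *Suppose $k=\beta c+\varepsilon$, where $\beta\ge0$ and $(c,\varepsilon)$ satisfies the assumptions made on $(c,k)$, including Assumption 1. Then (9), (10), and uniqueness continue to hold.*

*Proof.* Cost equals $c(q+\beta)+\varepsilon$. Apply Theorem 1 to the output variable $q+\beta$, obtaining $z$ and a schedule $\tilde u$. Set $u=\tilde u+\beta c$. Then $u-k=\tilde u-\varepsilon$, $-u'=D(z)$, and $u\le S(z)-\beta(z-c)\le S(z)$. ∎

The theorem also applies to the seller in Rochet and Stole (2002). A buyer values quality $q$ at $\theta q$ and forgoes an independent outside option $x$ if served. The seller's cost $C(q)$ is $C^1$ and strictly convex.

**Corollary 2 (Random participation).** *If $\theta$ has a nondecreasing hazard rate and $x$ has a log-concave distribution function, a nonlinear tariff maximizes profit among all mechanisms, including those that ration service to screen $x$.*

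*Proof.* Set $c=-\theta$, $k=x$, $V=-C$, and $\lambda=1$. The model places no sign restrictions on $c$, $k$, or $V$. ∎

## 6. When Does Randomization Help?

Call a distribution *smooth* if its support is a compact interval on which its density is positive and $C^1$.

**Theorem 2 (Necessity of log-concavity).**

*(a) Let $F$ be smooth and not log-concave. Suppose $1+\lambda\Psi'>0$, as holds for all small $\lambda$. For some linear demand curve and some log-concave $G$, a random policy is strictly better than every deterministic policy.*

*(b) Let $G$ be smooth and not log-concave, and let $\lambda\in(0,1]$. The same conclusion holds for some linear demand curve, output range, and log-concave $F$.*

Together, the theorems characterize the smooth distributions of either cost for which deterministic regulation is optimal for all demand curves, output ranges, welfare weights, and log-concave distributions of the other cost. They are exactly the log-concave ones.

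Both parts ration firms inside the frontier with a small probability. In (a), the rents needed to elicit marginal cost attract firms whose fixed cost exceeds their virtual surplus. In (b), virtual fixed cost falls as the true fixed cost rises toward the frontier.

## 7. Conclusion

With independent log-concave costs, a private fixed cost changes the regulated price and the set of operating firms, but gives the regulator no reason to randomize. The same holds when the fixed cost rises linearly with marginal cost, up to independent log-concave noise. Outside these classes randomization can be necessary, and we do not characterize the optimal lotteries.

## Appendix

Sections A.1–A.4 prove the results of Sections 3 and 4. Section A.5 combines them and removes smoothness. Section A.6 proves the converse.

### A.1 Proof of Proposition 1

Schedules are $\bar q$-Lipschitz. Since $k$ has a finite mean, (2) tends to zero as $u(c_0)\to-\infty$ and to $-\infty$ as $u(c_0)\to\infty$. It is positive for sufficiently low schedules. A maximizing sequence is therefore bounded. A subsequence converges uniformly, and by convexity its derivatives converge almost everywhere. The limit is a best schedule.

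The derivative of the integrand in (2) with respect to $u$, holding $q$ fixed, is $-N'$. Shifting $u$ by a constant gives $N(c_1)=0$. Moving toward a schedule with output $\hat q$ and integrating by parts gives

$$\int M\,[V'(q)-c-\rho]\,(\hat q-q)\,dc\le0.$$

By concavity, $q$ maximizes

$$\int M\,[V(\hat q)-(c+\rho)\hat q]\,dc=\int M\,[V(\hat q)-z\hat q]\,dc+\int h\,d\hat q$$

over nonincreasing $\hat q$. The last integral is nonpositive and vanishes at $\hat q=D(z)$, which uniquely maximizes the preceding integral. Hence $q=D(z)$. ∎

### A.2 Proof of Proposition 2

*Step 1: $\rho\ge0$.* Since $\pi=S(z)+rq-u$, we have $d\pi=r\,dq$. The measure $dq$ is nonpositive, atomless, and carried by the interior zeros of $h$, where $r=\rho$. Thus

$$d\pi=\rho\,dq.\tag{11}$$

Suppose $N<0$ on a maximal open interval. Then $N$ vanishes at both ends, and $\pi$ is nondecreasing on the interval by (11). At some point of the interval $N'<0$, that is, $\pi\zeta(u)>\lambda$. Because $\zeta(u)$ is positive and nondecreasing in $c$, this inequality persists to the right end. Then $N$ cannot return to zero, a contradiction.

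*Step 2: $\eta:=\pi-q\rho\ge0$.* Put $\kappa=\eta\,\zeta(u)$. Equations (11) and (3) give

$$\eta'=-q\rho',\qquad (f\rho)'=f(\lambda-\kappa).\tag{12}$$

Let $\bar\kappa(c)=F(c)^{-1}\int_{c_0}^cf\kappa$, with $\bar\kappa(c_0)=\kappa(c_0)$. Then

$$\rho=\Psi(\lambda-\bar\kappa),\qquad \rho'=\Psi'(\lambda-\bar\kappa)+(\bar\kappa-\kappa).\tag{13}$$

Suppose $\min\kappa<0$, and let $c_*$ be the largest minimizer. At $c_*$, both $\lambda-\bar\kappa$ and $\bar\kappa-\kappa$ are nonnegative, the first by Step 1. Their sum is positive, so $\rho'(c_*)>0$.

If $c_*=c_1$, this contradicts $\rho\ge0=\rho(c_1)$. Otherwise, (12) makes $\eta$ negative and nonincreasing just to the right of $c_*$. Since $\zeta(u)$ is nondecreasing, $\kappa$ is nonincreasing there, contradicting the choice of $c_*$. Hence $\kappa\ge0$ and $\eta\ge0$. By (13), $\rho\le\lambda\Psi$.

*Step 3: Pools.* The value $z(c_0)$ is the infimum of the weighted averages of $s+\rho(s)$ over intervals $[c_0,c]$. Since $\rho\ge0=\rho(c_0)$, it equals $c_0$. Therefore $r=\rho$ and $y=\eta$ outside the pools and at the left end of each pool.

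On a pool, $r$ decreases and $y'=q\ge0$. At its right end, $r\ge\rho\ge0$. Since $\Psi$ is increasing, the first two claims in (5) follow. The third follows from

$$rf'\le\lambda\Psi\,(f')_+=\lambda f\,(1-\Psi')_+<\lambda f.$$

Finally, $z$ is continuous, constant on pools, and equal to the $C^1$ function $c+\rho$ elsewhere. It is therefore Lipschitz. ∎

### A.3 Proof of Lemma 1

Since $aq=-\partial_cU$ and $r(c_0)=0$, integration by parts in $c$ gives

$$\mathbb E[\lambda U-raq]=\iint U(c,k)\,\nu(dc)\,g(k)\,dk.$$

For any output $q$,

$$V(q)-cq-k=(u-k)+y+rq-\Delta(q,z).$$

Substituting both identities into (1), for $U$ and for $U^u$, yields (7) with

$$\Lambda(U)=\mathbb E[y(a-a^u)]-\iint X(c,v)\,g(u(c)-v)\,dv\,\nu(dc).$$

We have $a-a^u=\partial_vX$ almost everywhere and $g(u-v)=G_v\zeta_v=-\partial_vG_v$. For each $c$,

$$\int X\,g(u-v)\,dv=X(c,-\infty)+\int G_v\,\partial_vX\,dv.$$

This proves (8). The integrals converge absolutely because $|\partial_vX|\le1$, $\int_0^\infty G_v\,dv=\Gamma(u)$, and $\int_{-\infty}^0|\partial_vX|\,dv\le X(c,0)$.

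On $[c_0,c_1]$, the derivative $h'=N-G_0fr$ is Lipschitz, and

$$h''=G_0[\lambda f-(fr)']-f\,g(u)(\pi-qr).$$

After extension by zero, $h'$ is continuous at $c_0$ and jumps by $G_0fr$ at $c_1$. Hence $h''=-\mu_0$ on $\mathbb R$.

Outside the pools, $h'=0$, so $h''=0$ almost everywhere. There

$$\nu=fy\zeta_0\,dc\ge0,\qquad \mu_v=G_vfy(\zeta_v-\zeta_0)\,dc,$$

which gives the stated signs. On a pool, $\nu$ has density $(1+\lambda)f-rf'>0$. If $\nu$ has an atom at $c_1$, then $h'(c_1-)<0$, so $c_1$ belongs to a pool. ∎

### A.4 Proof of Lemma 2

On $I$, the output $q$ and the price $z$ are constant. Put $\omega=G_w/G_v$ and $T=H''+\mu_v$. Then

$$\omega'=-q\,\omega\,(\zeta_w-\zeta_v),\qquad \mu_w=\omega\mu_v+G_wfy(\zeta_w-\zeta_v)\,dc.\tag{14}$$

In case (a), $0<\omega\le1$ and $\omega'\le0$. In case (b), $\omega\ge1$ and $\omega'\ge0$. If $q=0$, then $\omega$ is constant, and $\hat H=\omega H$ works by (14). Suppose $q>0$, and set $e=fyG_v/q$.

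*Step 1: A nonnegative barrier.* For $\sigma\in(c_-,c_+)$, define

$$\ell_\sigma(c)=e(\sigma)(c-\sigma)_+-\int_{(\sigma,c_+]}(c-s)_+\,\mu_v(ds).$$

This function vanishes for $c\le\sigma$ and satisfies $\ell_\sigma''=e(\sigma)\delta_\sigma-\mathbf 1_{(\sigma,c_+]}\mu_v$. Equation (14) says that $\mu_w=\omega\mu_v-\omega'e\,dc$. Thus

$$\mu_w=\omega(c_-)\mu_v-\int_I\omega'(\sigma)\,\ell_\sigma''\,d\sigma.\tag{15}$$

Inside $I$, we have $y'=q$ and $r'=-1$. The density of $-\mu_v$ is therefore

$$G_v[(1+\lambda)f-rf'-fy\zeta_v]=e'+G_v[\lambda f-rf'-yf'/q].$$

Integrating the $e'$ term by parts gives, for $\sigma<c\le c_+$,

$$\ell_\sigma(c)=\int_\sigma^cG_v\Big\{(c-s)\,[\lambda f-rf']+\frac yq\,[f-(c-s)f']\Big\}\,ds,\tag{16}$$

with the functions in the integrand evaluated at $s$.

The first bracket is positive by (5). Since $z\ge c_+$, we have $0\le c-s\le r(s)$. The second bracket is then positive by (5) and $\lambda\le1$. As $y\ge0$, it follows that $\ell_\sigma>0$ on $(\sigma,c_+]$, and by continuity slightly beyond $c_+$.

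*Step 2: Truncating the potential.* Let $K_\sigma=\min\{H,\ell_\sigma\}$ on $I$ and $K_\sigma=0$ elsewhere. Then $0\le K_\sigma\le H$. Put $\chi_\sigma=K_\sigma-\ell_\sigma$.

The function $\chi_\sigma$ is zero to the left of $\sigma$ and nonpositive just to its right. Any kink at $\sigma$ is therefore downward. It is affine beyond $c_+$. On $(\sigma,c_++\epsilon)$, for small $\epsilon>0$, it equals $\min\{H-\ell_\sigma,0\}$, and there $(H-\ell_\sigma)''=T$.

If $T\ge0$, then $H-\ell_\sigma$ is convex on that interval, and so is its positive part. Since $\chi_\sigma=(H-\ell_\sigma)-(H-\ell_\sigma)_+$ there, we obtain $\chi_\sigma''\le T$ on $\mathbb R$.

If $T\le0$, then $\chi_\sigma$ is a minimum of concave functions on that interval. We obtain $\chi_\sigma''\le0$ on $\mathbb R$.

*Step 3: Averaging the truncations.* Define

$$\hat H=\omega(c_-)H+\int_I\omega'(\sigma)K_\sigma\,d\sigma.$$

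By (15),

$$\hat H''+\mu_w=\omega(c_-)T+\int_I\omega'(\sigma)\chi_\sigma''\,d\sigma.\tag{17}$$

In case (a), $\omega(c_+)H\le\hat H\le\omega(c_-)H\le H$, and (17) is at least $\omega(c_+)T\ge0$. In case (b), $\hat H\ge H$, and both terms in (17) are nonpositive.

In each case $\hat H$ is continuous and vanishes outside $I$. Its second derivative is compactly supported and bounded on one side by a finite measure, so it is a finite signed measure. Hence $\hat H$ is a potential. ∎

### A.5 Proof of Theorem 1

*Step 1: Smooth distributions.* Under Assumption 2, let $u$ be any stationary schedule. One exists by Proposition 1, and Proposition 2 gives (9). By Lemma 1, it remains to show that each pool $I$ makes a nonpositive contribution $\Lambda_I$ to (8).

Fix $R>0$ and an integer $n\ge1$. For $|j|\le n$, put $v_j=jR/n$ and $X_j=X(\cdot,v_j)$. Each $X_j$ is convex on $I$, because $U$ is convex and $u$ is affine there. Define

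$$\Lambda_{R,n}=\int_IX_{-n}\,d\mu_{v_{-n}}+\sum_{j=-n}^{n-1}\int_I(X_{j+1}-X_j)\,d\mu_{v_j}.$$

As $n\to\infty$, the sum converges to $\int_{-R}^R\int_I\partial_vX\,d\mu_v\,dv$. Indeed, $X$ is Lipschitz in $v$, and $G_v$ and $G_v\zeta_v$ are uniformly continuous on compact sets. As $R\to\infty$, we have $G_{-R}\to1$ and $\zeta_{-R}\to0$ uniformly, so $\mu_{-R}\to-\nu$ in total variation. Consequently,

$$\Lambda_I=\lim_{R\to\infty}\lim_{n\to\infty}\Lambda_{R,n}.$$

Let $H_0=h\mathbf 1_I$. The derivative $h'$ vanishes at $c_-$, and also at $c_+$ unless $c_+=c_1$. Thus $H_0''+\mu_0=0$, with $\mu_0$ restricted to $I$. Repeated use of Lemma 2 gives potentials

$$H_{-n}\ge\dots\ge H_0\ge\dots\ge H_{n-1}\ge0$$

such that $H_j''+\mu_{v_j}$ is nonnegative for $j\ge0$ and nonpositive for $j<0$.

The increment $X_{j+1}-X_j$ is nonpositive for $j\ge0$ and nonnegative for $j<0$. Also $X_{-n}\ge0$. Replacing each $\mu_{v_j}$ by $-H_j''$ therefore weakly raises $\Lambda_{R,n}$. Integrating by parts and collecting terms,

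$$\Lambda_{R,n}\le\sum_{j=-n+1}^{n-1}\int(H_j-H_{j-1})\,dX_j''-\int H_{n-1}\,dX_n''\le0.$$

This proves (10). Any two stationary schedules thus have the same operating set up to a null set. Since $g>0$ on $\mathbb R$, they coincide.

*Step 2: Approximation.* Under Assumption 1 alone, $\Psi$ has a nondecreasing version that is positive and finite on $(c_0,c_1)$. Choose $C^1$ functions $\Psi_n$ with $\Psi_n'>0$ that equal $c-c_0$ near $c_0$ and converge to $\Psi$ at its interior continuity points. Set

$$F_n(c)=\exp\Big(-\int_c^{c_1}\frac{ds}{\Psi_n(s)}\Big).$$

The density $f_n=F_n/\Psi_n$ is positive, $C^1$, and constant near $c_0$. It converges to $f$ almost everywhere, hence in $L^1$.

Let $G_n$ be the convolution of $G$ with a centered normal density of variance $1/n$. Convolution preserves log-concavity (Prékopa 1973), so $(F_n,G_n)$ satisfies Assumption 2. Moreover,

$$\iint(1+|k|)\,|f_ng_n-fg|\,dc\,dk\to0.\tag{18}$$

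Let $(u_n,z_n)$ be the solutions from Step 1. The $u_n$ are uniformly Lipschitz and bounded above by $S(c_0)$. They are also bounded below. To see this, apply (10) for $(F_n,G_n)$ to a fixed schedule that operates with positive probability under $(F,G)$. The left side is bounded above uniformly in $n$. The right side would diverge along a subsequence with $u_n\to-\infty$.

By the Arzelà–Ascoli and Helly theorems, a subsequence has $u_n\to u$ uniformly and $z_n\to z$ pointwise on $[c_0,c_1)$. The limit is a schedule with $-u'=D(z)$, and it satisfies (9).

Fix a policy $U$, extended to $\mathbb R^2$. The welfare integrands of $U$ and $U^{u_n}$ are bounded by a common multiple of $1+|k|$. By (18) and dominated convergence, the left side of (10) converges. Fatou's lemma applies to the right side along a further subsequence on which the densities converge almost everywhere. This proves (10).

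Finally, $u(c)\ne k$ almost surely, and $\Delta(q,z)=0$ only at $q=D(z)$. The right side of (10) thus vanishes only at the stated allocation. ∎

### A.6 Proof of Theorem 2

In both constructions $V(q)=bq-q^2/2$ and $G$ has compact support. Universal shutdown is then a schedule, and a best schedule exists by compactness. It suffices to improve on it.

*A rationing test.* Let $u$ be a schedule. Suppose that on an interior compact interval $J$ its output is $C^1$ and interior, with $q'<0$. On $J$, put

$$z=b-q,\qquad \kappa=\lambda-\frac{(f\,(z-c))'}{f},\qquad \Theta(c,k)=[S(z)-k]\,g(k)-\kappa\,G(k).$$

For a smooth $\phi\ge0$ supported in $J$, define

$$U_\epsilon=\max\{0,\ (1-\epsilon)(u-k),\ u-\epsilon\phi-k\}.$$

For small $\epsilon>0$, the function $u-\epsilon\phi$ is a schedule, so $U_\epsilon$ is a policy. Firms with $u-\phi<k<u$ now operate with probability $1-\epsilon$. Those with lower $k$ produce $q+\epsilon\phi'$, for which $\Delta=O(\epsilon^2)$. Integrating by parts in $c$ and $k$ as in A.3 gives

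$$W(U_\epsilon)-W(U^u)=-\epsilon\int_Jf(c)\int_{u-\phi}^u\Theta(c,k)\,dk\,dc+O(\epsilon^2).\tag{19}$$

We find $\phi$ that makes the double integral negative.

*Part (a).* Let $\psi=c+\lambda\Psi$, so $\psi'>0$. Choose an interior $c_*$ with $\Psi'(c_*)<0$. Take $b>\psi(c_1)$, $\underline q=0$, and $\bar q>b-c_0$. Set

$$k_*=S(\psi(c_*)),\qquad q_0=b-\psi,\qquad u_0(c)=k_*+\int_c^{c_*}q_0.$$

If the fixed cost is known to be $k_*$, the welfare of a policy is

$$\int fa\,[V(q)-\psi q-k_*]\,dc-\lambda U(c_1).$$

It is uniquely maximized by the profit function $(u_0-k_*)_+$. Along any maximizing sequence, $aq$ converges in measure to the pointwise maximizer and $U(c_1)\to0$. The profit functions therefore converge uniformly.

The function $S(\psi)-u_0$ vanishes at $c_*$ and has derivative $-\lambda q_0\Psi'>0$ nearby. Choose $c'<c_*$ and $k_1$ with $S(\psi(c'))<k_1<u_0(c')$. Fix an interval $J$ strictly to the left of $c'$ on which $S(\psi)<k_1$.

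Let $G_n$ mix the uniform laws on $[k_*,k_*+1/n]$ and $[k_*,k_1]$ with weights $1-1/n$ and $1/n$. Its density is nonincreasing on its support, so $G_n$ is log-concave. Let $u_n$ be a best schedule, with output $q_n$.

The welfare of $u_0$ under $G_n$ converges to the known-cost optimum, and $u_n$ does at least as well. Hence there are $\tilde k_n\in[k_*,k_*+1/n]$ such that $(u_n-\tilde k_n)_+$ is a maximizing sequence for the known-cost problem. It follows that $u_n\to u_0$ on $[c_0,c_*)$. By convexity, $q_n(c'+)\to q_0(c')$.

For large $n$, we have $u_n(c')>k_1$, so every firm with $c\le c'$ operates. Holding $u_n$ fixed on $[c',c_1]$, its output must maximize $\int_{c_0}^{c'}f[V(q)-\psi q]$ among nonincreasing $q\ge q_n(c'+)$. Thus $q_n=\max\{q_0,q_n(c'+)\}$ on $[c_0,c')$, and $q_n=q_0$ on $J$ for large $n$.

On $J$, we then have $z=\psi$, $\kappa=0$, and $\Theta=[S(\psi)-k]g_n(k)$. Choose $\phi$ so that $u_n-\phi\ge S(\psi)$ throughout $J$ and $u_n-\phi<k_1$ somewhere. The double integral in (19) is negative.

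*Part (b).* Let $[k_0,k_1]$ be the support of $G$. Choose $k_0<k'<\hat k<k_1$ with $\zeta'(\hat k)>0$. Take outputs in $[1,b+1]$ and marginal costs in $[0,\gamma]$, where $\gamma=(k_1-k')/b$. Define

$$B(\tau)=[S(0)-\tau]G(\tau)+(1-\lambda)\Gamma(\tau).$$

As $b\to\infty$, every maximizer of $B$ tends to $k_1$. Both $(b+1)\gamma$ and $S(0)-S(\gamma)$ tend to $k_1-k'$. Fix $b>1+\gamma$ so large that every maximizer $\tau$, with $\pi_*=S(0)-\tau$, satisfies

$$\tau-(b+1)\gamma>k_0,\qquad S(\gamma)-\pi_*<\hat k<\tau,\qquad \pi_*\zeta'(\hat k)>\zeta(\hat k).\tag{20}$$

Let $f_n(c)$ be proportional to $e^{-nc}$, which gives a log-concave $F_n$. Let $u_n$ be a best schedule. By (2), its welfare is at most $\int f_nB(u_n)=B(u_n(0))+o(1)$. The schedule $S(c)-\pi_*$ attains $\max B-o(1)$. Along a subsequence, $u_n(0)$ therefore tends to a maximizer $\tau$. By (20), $G(u_n)$ is eventually bounded away from zero.

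Each $u_n$ is strictly decreasing, so it meets the kink of $G$ at $k_1$ at most once. The first-order argument in A.1 applies, and $u_n$ is stationary. Equation (3) gives $M\rho=\int_c^\gamma M[\pi\zeta(u_n)-\lambda]$, so $\rho=O(1/n)$. Ironing preserves order, so $z=c+O(1/n)$. Hence output is interior, $u_n\to S-\pi_*$, and $\eta=\pi-q\rho\to\pi_*$ uniformly.

Let $\hat c\in(0,\gamma)$ solve $S(\hat c)-\pi_*=\hat k$. The functions $\kappa=\eta\zeta(u_n)$ are uniformly bounded and converge uniformly near $\hat c$ to a continuous limit. The second identity in (12) gives

$$n\rho(c)=\int_c^\gamma ne^{-n(s-c)}[\kappa(s)-\lambda]\,ds,\qquad \rho'=n\rho+\lambda-\kappa.$$

Thus $\rho'\to0$ uniformly near $\hat c$, and $c+\rho$ is strictly increasing there.

Every pool has length $O(1/n)$, and $c+\rho$ takes equal values at the two ends of an interior pool. So, for large $n$, no pool meets a small interval $J$ around $\hat c$. On $J$ we have $z=c+\rho$, $q'<0$, and $\eta=y$. Therefore

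$$\Theta(c,k)=G(k)\big\{(y+u_n-k)\zeta(k)-y\,\zeta(u_n)\big\}.$$

The braces vanish at $k=u_n(c)$. Their derivative in $k$ there is $y\zeta'(u_n)-\zeta(u_n)$, which is positive by (20) if $J$ is small and $n$ is large. Hence $\Theta<0$ just below the frontier. Any sufficiently small nonzero $\phi\ge0$ makes the double integral in (19) negative. ∎
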